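\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{\normalsize\MakeUppercase{Endpoint well-posedness for the Benney--Yajima--Oikawa system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The long-wave--short-wave system $iu_t+u_{xx}=nu$, $n_t+cn_x=2(|u|^2)_x$ is shown to be globally well-posed on the line and on the circle for data of any size in $H^{-1/2}\times H^{-1}$. Neither exponent can be lowered. The previous thresholds were $L^2\times H^{-1/2}$ on the line and, for $c=0$, $H^{1/2}\times L^2$ on the circle. Below these thresholds, well-posedness in $H^s\times H^l$ holds exactly when $l\ge-1$ and $\frac12\le s-l\le2$. The proof uses commuting flows and the two real branches of a third-order spectral problem. On each branch the evolution contains a product that is undefined at the endpoint. Pairing the branches cancels it.
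\end{abstract}

\section{Introduction}
This paper concerns the initial value problem for the long-wave--short-wave resonance system
\begin{equation}\label{YO}
\begin{cases}
iu_t+u_{xx}=nu,\\
n_t+cn_x=2(|u|^2)_x,
\end{cases}
\qquad (u,n)|_{t=0}=(u_0,n_0),
\end{equation}
on $\R$ or $\T=\R/(2\pi\Z)$. The short wave $u$ is complex, the long wave $n$ is real, and $c\in\R$. Any two nonzero real coupling constants can be brought to the values in \eqref{YO} by rescaling the unknowns and, if necessary, reflecting $x$. Yajima and Oikawa \cite{YO} obtained the system as the one-directional form of the Zakharov equations for Langmuir waves. It also describes resonant capillary--gravity waves \cite{DR}, and it is a basic case of Benney's theory of interacting long and short waves \cite{Be}.

We write $U=(u,n)$ and $X^{s,l}=H^s\times H^l$. The endpoint space is
\[
X=H^{-1/2}\times H^{-1}.
\]
Neither nonlinear term in \eqref{YO} is defined on $X$, and the mass, momentum and energy are undefined there as well.

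\subsection{Earlier results}
On the line, Tsutsumi and Hatano \cite{TH} used local smoothing to solve the Cauchy problem with $u_0\in H^{1/2}$. Bekiranov, Ogawa, and Ponce \cite{BOP1,BOP2} lowered the regularity. The method of Ginibre, Tsutsumi, and Velo \cite{GTV} gives local well-posedness for
\[
-\tfrac12<s-l\le1,\qquad 0\le l+\tfrac12\le2s.
\]
The largest of these spaces is $L^2\times H^{-1/2}$. Corcho \cite{Co} showed that uniform continuity fails for Benney's system at certain $s<0$. For the related one-dimensional Zakharov system, Colliander, Holmer, and Tzirakis \cite{CHT} proved global existence at the level of $L^2\times H^{-1/2}$, and Holmer \cite{Ho} proved norm inflation and other forms of ill-posedness outside the range of \cite{GTV}.

On the circle, Angulo, Corcho, and Hakkaev \cite{ACH} treated $c=0$. They proved local well-posedness down to $H^{1/2}\times L^2$ and global well-posedness in $H^1\times L^2$. Takaoka \cite{Ta} had found that the threshold for the periodic Zakharov system depends on whether the wave speed is resonant. We know of no earlier well-posedness result for \eqref{YO}, on either domain, with $s<0$ or $l<-\frac12$.

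The system is integrable, with a $3\times3$ spectral problem \cite{YO,Ma}. For other integrable equations, Killip, Vi\c san, and Zhang \cite{KVZ} and Koch and Tataru \cite{KT} extracted conservation laws in negative Sobolev spaces from the perturbation determinant and the transmission coefficient. Killip and Vi\c san \cite{KV} introduced the method of commuting flows and solved KdV in $H^{-1}(\R)$; the periodic result is due to Kappeler and Topalov \cite{KaT}. The method has since given sharp results for cubic NLS and mKdV \cite{HKV} and for the Benjamin--Ono equation \cite{KLV}. Riccati variables, in the form of the Miura map, were used at low regularity in \cite{BK,KKL}.

Third-order spectral problems were treated recently for the good Boussinesq equation with small data, by Chen and Shan \cite{CS} and by Harrop-Griffiths \cite{HG}. Our starting point is \cite{CS}. There, two real spectral branches are combined to cancel an indefinite term of the determinant, integration in the spectral parameter gives the endpoint norm and its tails, and commuting flows are compared in paired Green coordinates. We adapt this scheme to \eqref{YO}. Here the cancellation between branches is needed in the evolution of the coordinates.

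\subsection{Main results}
Let $X^\infty=H^\infty\times H^\infty$. Data in $X^\infty$ have unique global smooth solutions (Lemma~\ref{lem:smooth}), which we denote by $\Phi^tU_0$.

\begin{theorem}\label{thm:main}
Consider \eqref{YO} on $\R$ or $\T$, with any $c\in\R$.
\begin{enumerate}
\item Let $-1\le l<0$ and $\frac12\le s-l\le2$. For every $T>0$, the map $U_0\mapsto\Phi^\cdot U_0$ extends uniquely from $X^\infty$ to a continuous map
\[
X^{s,l}\longrightarrow C([-T,T];X^{s,l}).
\]
The extensions form a jointly continuous group. In particular, \eqref{YO} is globally well-posed in $X$.
\item For every $U_0\in X$,
\[
\sup_{t\in\R}\|\Phi^tU_0\|_X\le C(c)\,(1+\|U_0\|_X)^2\|U_0\|_X.
\]
\item Let $(u_j,n_j)$ be smooth solutions whose data converge to $U_0$ in $X$. Then $n_ju_j$ and $(|u_j|^2)_x$ converge in distributions to limits that depend only on $U_0$, and $(u,n)=\Phi^\cdot U_0$ satisfies \eqref{YO} with these sources. On the line, $u_j\to u$ in $L^2_{\rm loc}(\R^2)$, so the second equation holds with the ordinary square.
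\end{enumerate}
\end{theorem}

\begin{remark}
There is no smallness assumption. On the circle there is no condition on the means, and the equation is not renormalized. As in \cite{KV}, rough solutions are unique as limits of smooth solutions. We make no claim of unconditional uniqueness.
\end{remark}

We call \eqref{YO} \emph{ill-posed} in $X^{s,l}$ if there are $U_0,U_{0,j}\in X^\infty$ with $U_{0,j}\to U_0$ in $X^{s,l}$ such that, for every $T>0$, the solutions $\Phi^\cdot U_{0,j}$ fail to converge to $\Phi^\cdot U_0$ in $C([0,T];X^{s,l})$.

\begin{theorem}\label{thm:ill}
The system \eqref{YO} is ill-posed in $X^{s,l}$ in each of the following cases.
\begin{enumerate}
\item On either domain, if $l<-1$.
\item On either domain, if $-1\le l<0$ and $s-l>2$.
\item On either domain, if $s<-\frac12$.
\item If $s-l<\frac12$, on the line for $s\le0$, and on the circle for $c\in\Z$ and $s<\frac12$.
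\end{enumerate}
\end{theorem}

Together, the two theorems decide every pair of exponents below the earlier thresholds.

\begin{corollary}\label{cor}
On the line, assume that $s<0$ or $l<-\frac12$. On the circle, assume that $c\in\Z$ and that $s<\frac12$ or $l<0$. Then \eqref{YO} is globally well-posed in $X^{s,l}$ if
\[
l\ge-1\qquad\text{and}\qquad \tfrac12\le s-l\le2,
\]
and it is ill-posed otherwise.
\end{corollary}
\begin{proof}
If $s-l\ge\frac12$, the assumptions force $l<0$, and either Theorem~\ref{thm:main} or one of parts (1), (2) of Theorem~\ref{thm:ill} applies. If $s-l<\frac12$, they force $s<0$ on the line and $s<\frac12$ on the circle, so part (4) applies.
\end{proof}

\subsection{Proof strategy}
Symmetries reduce the problem to $c=0$ and small data. The spectral problem has two solutions that behave like $e^{\pm kx}$. We describe them by Riccati variables $(p_\pm,q_\pm)\in L^2\times H^{1/2}$, which are constructed in the same way on both domains. The conserved integral $\int(p_+^2+uq_+)\,dx$ takes the place of the renormalized determinant. Its real part is indefinite. Its imaginary part is $k\|q_+\|_2^2$, and the integral of $\|q_+\|_2^2$ in $k$ dominates the indefinite term. This gives endpoint bounds and uniform frequency tails.

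The main difficulty is the choice of coordinates in which to compare flows. The time derivative of $q_\pm$ contains $\bar u\,p_\pm$, a product of an $H^{-1/2}$ distribution and an $L^2$ function. The differences between the branches, however, are half a derivative smoother:
\[
q_+-q_-\in H^1,\qquad p_+-p_-\in H^{1/2}.
\]
As a result, every product in the equation for $q_+-q_-$ is defined at each fixed time. A pointwise identity recovers $q_+$, and hence $U$, from coordinates that all have this property.

A cross product of the two branches gives a third solution of the spectral problem. Its squares define auxiliary flows $\Psi_\kappa$ that commute with \eqref{YO}. In the paired coordinates, the two vector fields differ by a quantity bounded by the frequency tail at scale $\kappa$. The comparison uses no dispersive estimate, and so it applies equally on the circle.

\subsection{Notation}
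A prime denotes $\partial=\partial_x$, and $\|\cdot\|_p$ is the spatial $L^p$ norm. The Fourier transform is unitary. On a circle, $\int d\xi$ means the sum over an orthonormal basis of exponentials. For $k\ge1$, put
\[
\|f\|_{\sigma,k}^2=\int(k^2+\xi^2)^\sigma|\widehat f|^2\,d\xi,\qquad
\|U\|_{X_k}^2=\|u\|_{-1/2,k}^2+\|n\|_{-1,k}^2.
\]
The case $k=1$ gives the norms of $H^\sigma$ and $X$, and $\|U\|_{X_k}\le\|U\|_X$. We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$, $\tau_yf=f(\cdot+y)$, and $P_{>R}$ for the projection onto $|\xi|>R$. Analyticity and the derivative $DF$ are understood over the real scalars.

Section~\ref{sec:prelim} contains the reductions and the smooth theory. The conserved quantities and algebraic identities are derived in Section~\ref{sec:spectral}, and the auxiliary flows in Section~\ref{sec:flows}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:green} and Theorem~\ref{thm:ill} in Section~\ref{sec:ill}.

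\section{Preliminaries}\label{sec:prelim}
We remove the transport term, collect the product and compactness facts used later, and construct smooth solutions.

\subsection{Symmetries, products, and equicontinuity}
The Galilean transformation
\[
(u,n)\longmapsto\bigl(e^{-icx/2-ic^2t/4}u(t,x+ct),\ n(t,x+ct)\bigr)
\]
is an isomorphism between the corresponding spaces $C([-T,T];X^{s,l})$, with bounds independent of $T$. It turns \eqref{YO} into
\begin{equation}\label{YO0}
U_t=\VV(U):=\bigl(iu''-inu,\ 2(|u|^2)'\bigr).
\end{equation}
On the circle the new $u$ is periodic only up to a phase. Equation \eqref{YO0} is invariant under
\begin{equation}\label{scaling}
U^\lambda(t,x)=\bigl(\lambda^{3/2}u(\lambda^2t,\lambda x),\ \lambda^2n(\lambda^2t,\lambda x)\bigr),
\qquad \|U^{1/k}(0)\|_X=k^{-1/2}\|U(0)\|_{X_k}.
\end{equation}

From now on we study \eqref{YO0} on the line or on a circle of length $\Lambda\ge1$. In the second case $n$ is periodic and $u(x+\Lambda)=e^{i\beta}u(x)$. A function with multiplier $e^{ij\beta}$ is expanded in the frequencies $(2\pi\Z+j\beta)/\Lambda$. Implicit constants in Sections~\ref{sec:prelim}--\ref{sec:green} do not depend on $\Lambda$ or $\beta$.

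\begin{lemma}\label{lem:products}
One has $\|f\|_\infty^2\lesssim\|f\|_2\|f\|_{H^1}$, $\|f\|_4\lesssim\|f\|_{H^{1/2}}$, and
\begin{align}
\|fg\|_{H^\sigma}&\lesssim\|f\|_{H^1}\|g\|_{H^\sigma},&&|\sigma|\le1,\label{P1}\\
\|fg\|_{H^{-1}}&\lesssim\|f\|_{H^{-1/2}}\|g\|_{H^{1/2}},\label{P2}\\
\|fg\|_{H^{\sigma-1}}&\lesssim\|f\|_2\|g\|_{H^\sigma},&&\sigma\in\{0,\tfrac12,1\}.\label{P3}
\end{align}
\end{lemma}
\begin{proof}
The first inequality follows from the fundamental theorem of calculus on unit intervals. The second follows from Hausdorff--Young, since $\Lambda^{-1}\sum\langle\xi\rangle^{-2}\lesssim1$. The Leibniz rule gives \eqref{P1} for $\sigma=0,1$, and interpolation and duality give the other values. Estimate \eqref{P2} is dual to the case $\sigma=\frac12$. Finally, \eqref{P3} follows from H\"older's inequality and the embeddings $L^1\subset H^{-1}$ and $L^{4/3}\subset H^{-1/2}$.
\end{proof}

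A subset $Q$ of a Sobolev space is called \emph{equicontinuous} if it is bounded and $\sup_Q\|P_{>R}f\|\to0$ as $R\to\infty$. For bounded sets, Plancherel's theorem shows that this is the same as $\sup_Q\|\tau_yf-f\|\to0$ as $y\to0$. We use four standard consequences of these descriptions and of translation invariance.
\begin{itemize}
\item[(E1)] A Lipschitz map that commutes with translations preserves equicontinuity.
\item[(E2)] If $f_j,g_j$ lie in an equicontinuous subset of $H^\sigma$ and $f_j-g_j\to0$ in some Sobolev norm, then $f_j-g_j\to0$ in $H^\sigma$.
\item[(E3)] For $\sigma<0$, a bounded set $Q\subset H^\sigma$ is equicontinuous if and only if $\sup_Q\|f\|_{\sigma,k}\to0$ as $k\to\infty$.
\item[(E4)] A $C^\infty$ map $F$ that commutes with translations sends smooth families in $H^\infty$ to smooth families in $H^\infty$. To see this, differentiate $\tau_yF(U)=F(\tau_yU)$ in $y$.
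\end{itemize}

\subsection{Smooth solutions}
We need smooth solutions for every value of the phase $\beta$. They are obtained by differentiating the Schr\"odinger equation in time, a device of Ozawa and Tsutsumi \cite{OT}.

\begin{lemma}\label{lem:smooth}
Each $U_0\in X^\infty$ generates a unique solution $U\in C^\infty(\R;X^\infty)$ of \eqref{YO0}. It conserves
\begin{equation}\label{classical}
\int|u|^2\,dx,\qquad \int\bigl(\tfrac14n^2-\Im(\bar uu')\bigr)dx,\qquad \int\bigl(|u'|^2+n|u|^2\bigr)dx.
\end{equation}
\end{lemma}
\begin{proof}
We solve locally by contraction and then bound all Sobolev norms.

Fix an integer $m\ge1$. Given a real $n\in C^1([-T,T];H^m)$ with $n(0)=n_0$, the linear equation for $u$ has a unique solution in $C_tH^{m+2}\cap C^1_tH^m$. The function $F=u_t$ satisfies
\begin{equation}\label{F}
iF_t+F''=nF+n_tu,\qquad F(0)=iu_0''-in_0u_0,\qquad u''=nu-iF.
\end{equation}
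Suppose $\|n_t\|_{C_tH^m}\le R$. For $T$ small in terms of $R$ and the data, \eqref{F} bounds $u$ in $C_tH^{m+2}$ by a constant that depends only on $\|U_0\|_{X^{m+2,m}}$. For two such potentials it gives
\[
\|u-\tilde u\|_{C_tH^{m+2}}\le C(R,\|U_0\|_{X^{m+2,m}})\,T\,\|n_t-\tilde n_t\|_{C_tH^m}.
\]
Hence $n\mapsto n_0+2\int_0^t(|u|^2)'$ is a contraction for large $R$ and small $T$. This gives local existence and uniqueness, and \eqref{classical} is checked by differentiation.

The conservation laws give $\|n\|_2^2\le C(1+\|u\|_{H^1})$ and $\|u\|_{H^1}^2\le C(1+\|n\|_2\|u\|_{H^1}^{1/2})$, so $U$ is bounded in $H^1\times L^2$. Then $n_tu$ is bounded in $L^2$. By \eqref{F}, $F$ is bounded in $L^2$ and $U$ in $H^2\times H^1$ on bounded time intervals. If $U$ is bounded in $H^{j+1}\times H^j$ with $1\le j\le m$, Gronwall's inequality bounds $F$ in $H^j$, and therefore $U$ in $H^{j+2}\times H^{j+1}$. The solution is thus global in each space, and the equation gives smoothness in time.
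\end{proof}

\section{Spectral branches and conservation laws}\label{sec:spectral}
The spectral problem for \eqref{YO0} is
\begin{equation}\label{lax}
\psi''=(n+k^2)\psi-u\varphi,\qquad \varphi'=i\bar u\psi.
\end{equation}
On a circle, its solutions are regarded as functions on $\R$. For pairs $f_j=(\psi_j,\varphi_j)$, define the skew-Hermitian form
\[
W(f_1,f_2)=\bar\psi_1\psi_2'-\bar\psi_1'\psi_2+i\bar\varphi_1\varphi_2.
\]
If $f_j$ solves \eqref{lax} with real parameter $k_j$, then
\begin{equation}\label{W}
W(f_1,f_2)'=(k_2^2-k_1^2)\,\bar\psi_1\psi_2.
\end{equation}

\subsection{The two branches and their differences}
In the variables $\psi'/\psi=\pm k+p_\pm$ and $\varphi/\psi=q_\pm$, the problem \eqref{lax} becomes
\begin{equation}\label{ric}
p_\pm'\pm2kp_\pm+p_\pm^2=n-uq_\pm,\qquad q_\pm'+(\pm k+p_\pm)q_\pm=i\bar u.
\end{equation}
On a circle, $p_\pm$ is periodic and $q_\pm$ has the multiplier of $\bar u$. We work on the ball $\BB=\{\|U\|_X<\delta\}$. The absolute constant $\delta>0$ will be decreased finitely many times.

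\begin{lemma}\label{lem:riccati}
For $U\in\BB$ and $k\ge1$, the system \eqref{ric} has a unique small solution in $L^2\times H^{1/2}$. It is analytic and Lipschitz in $U$, continuous in $k$, and commutes with translations. Moreover,
\begin{equation}\label{pq}
\|p_\pm\|_2+\|q_\pm\|_{1/2,k}\lesssim\|U\|_{X_k}.
\end{equation}
The derivative in $U$ is the only solution in $L^2\times H^{1/2}$ of the linearization of \eqref{ric}. For smooth $U$, the functions $p_\pm,q_\pm$ lie in $H^\infty$ and
\begin{equation}\label{real}
2\Im p_\pm=-|q_\pm|^2.
\end{equation}
\end{lemma}
\begin{proof}
We first solve the equations and then verify \eqref{real}. Write \eqref{ric} as
\[
p=(\partial\pm2k)^{-1}(n-p^2-uq),\qquad q=(\partial\pm k)^{-1}(i\bar u-pq).
\]
Both inverses gain one derivative, uniformly in $k\ge1$. By \eqref{P2} and \eqref{P3}, the right side is a polynomial contraction on a fixed small ball of $L^2\times H^{1/2}$ when $\delta$ is small. This gives existence, the stated dependence, uniqueness for the linearization, and \eqref{pq} for $k=1$. If $(\tilde p,\tilde q)$ is the solution for $U^{1/k}$ at parameter $1$, then
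\begin{equation}\label{pqscale}
p(x)=k\tilde p(kx),\qquad q(x)=k^{1/2}\tilde q(kx)
\end{equation}
solves \eqref{ric} and satisfies \eqref{pq} by \eqref{scaling}. It is therefore the small solution. Smoothness follows from (E4).

For $z=2\Im p+|q|^2$, the equations give $(\partial\pm2k)z=-2(\Re p)z$. Hence $\|z\|_2\lesssim\delta\|z\|_2$ by \eqref{P3}, and $z=0$.
\end{proof}

The two branches have the same leading singularities. To use this, set
\[
r=q_+-q_-,\qquad h=2k+p_+-p_-,\qquad g=h+i\bar q_+r.
\]
When $u=0$, the function $1/g$ is the diagonal Green function of $-\partial^2+n+k^2$. For smooth $U$, let $\psi_\pm$ be nonzero solutions of $\psi_\pm'=(\pm k+p_\pm)\psi_\pm$, and put $\varphi_\pm=q_\pm\psi_\pm$. Then $f_\pm=(\psi_\pm,\varphi_\pm)$ solve \eqref{lax}, and \eqref{real} gives
\begin{equation}\label{Wg}
W(f_+,f_-)=-\bar\psi_+\psi_-\,g.
\end{equation}

\begin{lemma}\label{lem:paired}
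For smooth $U\in\BB$,
\begin{gather}
r'=(k-p_-)r-hq_+,\qquad h'=-(p_++p_-)h-ur,\qquad g'=-(\bar p_++p_-)g,\label{rhg}\\
g\,q_+=(k-p_--2i\Im p_+)\,r-r'.\label{recover}
\end{gather}
For $k=1$, the map $U\mapsto(r,h-2,g-2)$ is analytic from $\BB$ into $H^1\times H^{1/2}\times H^1$. It vanishes at $0$ and has bounded first and second derivatives. The linear part of $r$ is $2i(1-\partial^2)^{-1}\bar u$. For every $k\ge1$ one has $|g|\ge k$.
\end{lemma}
\begin{proof}
We derive the identities and then read the gain of regularity from them.

The equations for $r$ and $h$ are the differences of the two versions of \eqref{ric}. The equation for $g$ holds because \eqref{Wg} is constant in $x$, by \eqref{W}. Since $gq_+=hq_++i|q_+|^2r$, identity \eqref{recover} follows from \eqref{real} and the equation for $r$.

Let $k=1$, $h_0=h-2$ and $g_0=g-2$. Then
\begin{align*}
(\partial-1)r&=-2q_+-p_-r-q_+h_0,\\
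(\partial+1)h_0&=p_+-p_--(p_++p_-)(2+h_0)-ur,\\
(\partial+1)g_0&=h_0+i\bar q_+r-(\bar p_++p_-)(2+g_0).
\end{align*}
Regard the first two equations as a linear system for $(r,h_0)\in H^1\times H^{1/2}$, with $u,p_\pm,q_+$ given. By Lemma~\ref{lem:products},
\[
\|p_-r+q_+h_0\|_2+\|(p_++p_-)h_0+ur\|_{H^{-1/2}}\lesssim\delta\bigl(\|r\|_{H^1}+\|h_0\|_{H^{1/2}}\bigr).
\]
A Neumann series gives a unique solution, which is analytic in $U$ with bounded first and second derivatives. The third equation is solved for $g_0\in H^1$ in the same way. These solutions agree with the functions defined above for smooth $U$, by uniqueness, and for all $U\in\BB$ by density.

The linear part of $r$ is $-2(\partial-1)^{-1}(\partial+1)^{-1}i\bar u$. Finally, $\|g_0\|_\infty\lesssim\delta$ gives $|g|\ge1$, and \eqref{pqscale} gives $|g|\ge k$ in general.
\end{proof}

\subsection{Coercivity and tails}
In this subsection $(p,q)=(p_+,q_+)$ at the parameter $k$. For smooth $U\in\BB$, define
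\[
M_k=\|q\|_2^2,\qquad \Pi_k=\Re\int(p^2+uq)\,dx,\qquad
J_\sigma(k)=\int\frac{\langle\xi\rangle^{2\sigma}|\widehat u|^2}{k^2+\xi^2}\,d\xi.
\]
By \eqref{ric}, $u=i(\bar q'+(k+\bar p)\bar q)$. Together with \eqref{real}, this gives
\begin{equation}\label{density}
\Re(p^2+uq)=|p|^2-|q|^4+\Im(\bar qq')=n-(\partial+2k)\Re p.
\end{equation}
The term $\Im(\bar qq')$ has no sign. The next lemma absorbs it into an integral of $M_k$.

\begin{lemma}\label{lem:coercive}
For smooth $U\in\BB$, uniformly in $k\ge1$,
\begin{gather}
M_k\sim J_0(k),\qquad \|u\|_2^2-(k^2-1)M_k\sim J_1(k),\label{MJ}\\
\|n\|_{-1,k}^2\lesssim|\Pi_k|+J_{1/2}(k),\qquad |\Pi_k|\lesssim\|n\|_{-1,k}^2+J_{1/2}(k).\label{PiJ}
\end{gather}
There are absolute constants $K,\gamma,\Gamma>0$ such that
\begin{equation}\label{S}
\gamma\|U\|_{X_k}^2\le\mathscr S_k(U):=\Pi_k+K\int_k^\infty M_\eta\,d\eta\le\Gamma\|U\|_{X_k}^2.
\end{equation}
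\end{lemma}
\begin{proof}
We compare $q$ with $u$, then $p$ with $n$, and finally integrate in the parameter.

For $\sigma\in\{0,\frac12,1\}$, estimate \eqref{P3} gives $\|(\partial+k)^{-1}(pq)\|_{H^\sigma}\lesssim\delta\|q\|_{H^\sigma}$. The second equation in \eqref{ric} therefore yields
\begin{equation}\label{qJ}
\|q\|_{H^\sigma}^2\sim J_\sigma(k).
\end{equation}
Taking the $L^2$ norm of the same equation, we find
\[
\|u\|_2^2-(k^2-1)M_k=\|q'+pq\|_2^2+\|q\|_2^2+2k\int(\Re p)|q|^2\,dx.
\]
The first equation in \eqref{ric} gives $\|2kp\|_{H^{-1}}\lesssim\delta$. Hence the last term is $O(\delta\|q\|_{H^1}^2)$, and the right side is comparable to $\|q\|_{H^1}^2$. This proves \eqref{MJ}.

Next, $\|(\partial+2k)p\|_{-1,k}\sim\|p\|_2$ and $\|p^2+uq\|_{H^{-1}}\lesssim\delta(\|p\|_2+\|q\|_{H^{1/2}})$. By \eqref{density} and \eqref{qJ},
\[
\|n\|_{-1,k}^2+J_{1/2}(k)\sim\|p\|_2^2+J_{1/2}(k),\qquad
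\bigl|\Pi_k-\|p\|_2^2\bigr|\lesssim J_{1/2}(k).
\]
These two relations give \eqref{PiJ}. They also give \eqref{S} for large $K$, because
\[
J_{1/2}(k)\le\|u\|_{-1/2,k}^2\sim\int_k^\infty J_0(\eta)\,d\eta\sim\int_k^\infty M_\eta\,d\eta.\qedhere
\]
\end{proof}

\subsection{The third solution and two-parameter identities}
Let $U\in\BB$ be smooth. Normalize $f_\pm$ so that $|W(f_+,f_-)|=|\psi_+\psi_-g|=1$, and put
\begin{equation}\label{ab}
\begin{gathered}
m=\varphi_+\psi_--\varphi_-\psi_+=\psi_+\psi_-r,\qquad
w=\psi_+'\psi_--\psi_+\psi_-'=\psi_+\psi_-h,\\
f_0=(a,b)=(i\bar m,\bar w).
\end{gathered}
\end{equation}
The pair $f_0$ is determined up to a constant phase, and its squares are explicit in the Riccati variables.

\begin{lemma}\label{lem:third}
The pair $f_0$ solves \eqref{lax} and satisfies $|b|^2+2\Im(\bar aa')=1$. Moreover,
\begin{equation}\label{ABC}
A_k:=|a|^2=\frac{|r|^2}{|g|^2},\quad
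B_k:=-a\bar a'=-\frac{\bar r\,(r'+(p_++p_-)r)}{|g|^2},\quad
C_k:=a\bar b=\frac{i\bar rh}{|g|^2}.
\end{equation}
\end{lemma}
\begin{proof}
From \eqref{lax},
\[
m'=\varphi_+\psi_-'-\varphi_-\psi_+',\qquad m''=(n+k^2)m-i\bar uw,\qquad w'=-um.
\]
The conjugates of the last two equations say that $f_0$ solves \eqref{lax}. The formulas \eqref{ABC} follow from \eqref{ab} and the normalization. Since $m'=\psi_+\psi_-((k+p_+)r-hq_+)$, identity \eqref{real} gives
\[
|g|^2\bigl(|b|^2+2\Im(\bar aa')\bigr)=|h|^2+|q_+r|^2-2\Im(\bar h\bar q_+r)=|g|^2.\qedhere
\]
\end{proof}

The right sides of \eqref{ABC} make sense for all $U\in\BB$. For $\kappa\ge2$, define
\begin{equation}\label{Y}
Y_\kappa(U)=\bigl(i\kappa^4C_\kappa-i\kappa^2u,\ 2\kappa^4A_\kappa'\bigr).
\end{equation}
This is a phase rotation plus a squared eigenfunction symmetry. Such symmetries are familiar from the formal theory of constrained KP flows; see \cite{Oe}. The properties we need are verified below. The first is that $\VV$ and $Y_\kappa$ act on the paired variables by formulas of the same shape.

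\begin{lemma}\label{lem:evolution}
Let $U\in\BB$ be smooth, let $k\ge1$ with $k\ne\kappa$, and put $\rho=\kappa^4/(\kappa^2-k^2)$. Let a dot denote differentiation along $\VV$ or along $Y_\kappa$, and set, respectively,
\[
(A,B,C,\omega)=(0,0,u,k^2)\quad\text{or}\quad
(A,B,C,\omega)=(\rho A_\kappa,\rho B_\kappa,\rho C_\kappa,\rho-\kappa^2).
\]
With $\mu_\pm=-A(\pm k+p_\pm)-B-iCq_\pm$, the variables at the parameter $k$ satisfy
\begin{equation}\label{evol}
\begin{gathered}
\dot p_\pm=\mu_\pm',\qquad \dot g=-(\bar\mu_++\mu_-)g,\\
\dot r=-\bar Ch+iC(q_++q_-)r-Ar'+(B+2i\Im B-i\omega)r.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
We solve the linearization of \eqref{lax} explicitly and then pass to the Riccati variables. With $H=-\partial^2+n$, the linearized equations are
\begin{equation}\label{linlax}
(H+k^2)\dot\psi+\dot n\psi=u\dot\varphi+\dot u\varphi,\qquad
\dot\varphi'=i\bar u\dot\psi+i\bar{\dot u}\psi.
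\end{equation}
Let $f=(\psi,\varphi)$ be any solution of \eqref{lax} at the parameter $k$.

\smallskip\noindent\emph{The original field.} Set
\begin{equation}\label{timeV}
\dot\psi=-iu\varphi,\qquad \dot\varphi=\bar u'\psi-\bar u\psi'-ik^2\varphi.
\end{equation}
By \eqref{lax}, both sides of the first equation in \eqref{linlax} equal
\[
i\bigl(u''-(n+k^2)u\bigr)\varphi+u\bar u'\psi-|u|^2\psi',
\]
and both sides of the second equal $(\bar u''-n\bar u)\psi+|u|^2\varphi$. Also $\dot\psi'=-iu'\varphi+|u|^2\psi$. Substitution shows that any two solutions at the parameter $k$ satisfy
\begin{equation}\label{Wdot}
W(\dot f_1,f_2)+W(f_1,\dot f_2)=0.
\end{equation}

\smallskip\noindent\emph{The auxiliary field.} Let $f_0=(a,b)$ be taken at the parameter $\kappa$, and set
\begin{equation}\label{timeY}
\Omega=\frac{W(f_0,f)}{k^2-\kappa^2},\qquad
\dot\psi=\kappa^4a\Omega,\qquad\dot\varphi=\kappa^4b\Omega+i\kappa^2\varphi.
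\end{equation}
By \eqref{W}, $\Omega'=\bar a\psi$. Therefore
\begin{align*}
(H+k^2)(a\Omega)&=ub\Omega+aW(f_0,f)-2a'\bar a\psi-a(\bar a\psi)'
=ub\Omega+ia\bar b\varphi-2(|a|^2)'\psi,\\
(b\Omega)'&=i\bar ua\Omega+\bar ab\psi.
\end{align*}
The term $i\kappa^2\varphi$ accounts for the rotation in \eqref{Y}, so \eqref{linlax} holds. We have $\dot\psi'=\kappa^4(a'\Omega+|a|^2\psi)$. In \eqref{Wdot}, the terms containing $|a|^2\psi_j$ cancel, as do those containing $i\kappa^2\varphi_j$. The remaining terms are $\kappa^4$ times
\[
\bar\Omega_1W(f_0,f_2)+\Omega_2W(f_1,f_0)=(k^2-\kappa^2)(\bar\Omega_1\Omega_2-\Omega_2\bar\Omega_1)=0.
\]
Thus \eqref{Wdot} holds in this case too.

\smallskip\noindent\emph{The Riccati variables.} Take $f=f_\pm$. In both cases $\dot\psi_\pm/\psi_\pm=\mu_\pm$. By \eqref{linlax}, the functions $\mu_\pm'$ and $\dot\varphi_\pm/\psi_\pm-\mu_\pm q_\pm$ solve the linearization of \eqref{ric}. They lie in $H^\infty$ and have the correct multipliers on a circle. By Lemma~\ref{lem:riccati}, they equal $\dot p_\pm$ and $\dot q_\pm$. The formula for $\dot g$ now follows from \eqref{Wg} and \eqref{Wdot}.

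For $Y_\kappa$, Lemma~\ref{lem:third} gives $\rho|b|^2=\rho-2\Im B$, so
\[
\frac{\dot\varphi_+}{\psi_+}-\frac{\dot\varphi_-}{\psi_-}
=-\rho\bar ab\,h-i(\rho|b|^2-\kappa^2)r=-\bar Ch+(2i\Im B-i\omega)r.
\]
By \eqref{timeV}, the outer equality also holds for $\VV$. Finally, \eqref{ric} gives
\[
-\mu_+q_++\mu_-q_-=-Ar'+Br+iC(q_++q_-)r.
\]
The sum of the last two displays is $\dot r$.
\end{proof}

Since $\dot p_+$ is a spatial derivative, both fields preserve the spectral functionals.

\begin{lemma}\label{lem:conservation}
Along any trajectory of $\VV$ or $Y_\kappa$ that is smooth with values in $\BB\cap X^\infty$, the quantities $M_k$, $\Pi_k$ and $\mathscr S_k$ are constant for all $k\ge1$.
\end{lemma}
\begin{proof}
Let $k\ne\kappa$. By \eqref{real} and \eqref{density}, the densities of $M_k$ and $\Pi_k$ have time derivatives $-2\Im\mu_+'$ and $\dot n-(\partial+2k)\Re\mu_+'$. These are integrable, because the densities are at least quadratic in $H^\infty$ functions. Each is the derivative of an $H^\infty$ function, periodic in the case of a circle, and so has integral zero. Continuity in $k$ covers $k=\kappa$, and integration in $k$ gives the claim for $\mathscr S_k$.
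\end{proof}

\section{The commuting flows}\label{sec:flows}
The spectral bound confines both evolutions to the set
\[
\DD=\{U\in\BB\cap X^\infty:\ \mathscr S_1(U)<\gamma\delta^2/4\}.
\]
By \eqref{S}, $\|U\|_X<\delta/2$ on $\DD$, and $\DD$ contains all smooth data with $\|U\|_X<\delta_1:=\frac\delta2\sqrt{\gamma/\Gamma}$.

\subsection{Global auxiliary flows}
For fixed $\kappa$, the auxiliary equation is an ordinary differential equation in $X$.

\begin{lemma}\label{lem:aux}
The flow $\Phi$ preserves $\DD$. For $\kappa\ge2$, the field $Y_\kappa$ generates a global flow $\Psi_\kappa$ on $\DD$, and
\[
\|\Psi_\kappa^tU-\Psi_\kappa^t\tilde U\|_X\le e^{L_\kappa|t|}\|U-\tilde U\|_X
\]
for some $L_\kappa<\infty$. Every $V=\Psi_\kappa^\theta\Phi^tU$ with $U\in\DD$ satisfies
\begin{equation}\label{tail}
\|V\|_{X_k}\lesssim\|U\|_{X_k}\qquad(k\ge1),
\end{equation}
uniformly in $\kappa,\theta,t$.
\end{lemma}
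\begin{proof}
By Lemma~\ref{lem:paired}, \eqref{P1} and scaling, the maps $A_\kappa:\BB\to H^1$ and $C_\kappa:\BB\to H^{1/2}$ are analytic, bounded and Lipschitz. Hence $Y_\kappa$ has a smooth local flow on $\BB$. It commutes with translations, so it preserves $X^\infty$ by (E4).

A trajectory of either field that starts in $\DD$ conserves $\mathscr S_1$ while it remains in $\BB$. It therefore stays in the ball of radius $\delta/2$. This gives invariance of $\DD$ and global existence for $\Psi_\kappa$. Gronwall's inequality gives the Lipschitz bound, and \eqref{tail} follows from \eqref{S} and Lemma~\ref{lem:conservation}.
\end{proof}

\subsection{Commutation}
We check directly that $Y_\kappa$ is a symmetry of \eqref{YO0}.

\begin{proposition}\label{prop:commute}
For $U\in\DD$, the function $V(t,\theta)=\Psi_\kappa^\theta\Phi^tU$ is smooth with values in $X^\infty$, and
\[
\partial_\theta V=Y_\kappa(V),\qquad\partial_tV=\VV(V).
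\]
In particular, the two flows commute.
\end{proposition}
\begin{proof}
We first prove that
\begin{equation}\label{bracket}
DY_\kappa(U)\VV(U)=D\VV(U)Y_\kappa(U)\qquad(U\in\DD),
\end{equation}
and then integrate this identity.

Identity \eqref{bracket} says that along a solution of \eqref{YO0}, the field $Y_\kappa$ solves the linearized system
\begin{equation}\label{linYO}
(i\partial_t-H)v=\nu u,\qquad \nu_t=4\bigl(\Re(\bar uv)\bigr)'.
\end{equation}
The pair $(v,\nu)=(iu,0)$ does so. It remains to consider $(v,\nu)=(ia\bar b,\,2(|a|^2)')$.

Work at the parameter $\kappa$, where the formulas of Lemma~\ref{lem:evolution} for $\VV$ remain valid. Since $\partial_tp_\pm=\mu_\pm'$, we may choose $\psi_\pm(t,x)$ with $\partial_t\psi_\pm=\mu_\pm\psi_\pm$. Then $f_\pm$ evolve by \eqref{timeV}, and their normalization persists by \eqref{Wdot}. From \eqref{ab},
\[
m_t=-\bar uw-i\kappa^2m,\qquad w_t=i(um'-u'm).
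\]
Equivalently,
\[
ia_t=ub-\kappa^2a=Ha,\qquad b_t=\bar u'a-\bar ua'.
\]
Using $\bar b'=-iu\bar a$, we obtain
\[
(i\partial_t-H)(a\bar b)=ia\bar b_t+2a'\bar b'+a\bar b''=-2iu(|a|^2)',\qquad
\partial_t|a|^2=2\Re(i\bar ua\bar b).
\]
These give the two equations in \eqref{linYO}, and \eqref{bracket} follows.

The function $V$ is smooth by (E4). Put $Z=\partial_tV-\VV(V)$. Then $Z=0$ at $\theta=0$, and \eqref{bracket} gives
\[
\partial_\theta Z=DY_\kappa(V)\partial_tV-D\VV(V)Y_\kappa(V)=DY_\kappa(V)Z.
\]
Since $DY_\kappa$ is bounded on $X$, we conclude that $Z=0$. Uniqueness in Lemma~\ref{lem:smooth} then gives $V=\Phi^t\Psi_\kappa^\theta U$.
\end{proof}

\section{Green coordinates and the global flow}\label{sec:green}
We compare the two flows in the coordinates
\[
\GG(U)=(p_+,\,p_-,\,r,\,g-2)\big|_{k=1}\in L^2\times L^2\times H^1\times H^1.
\]
The comparison is made in a weak norm, and the conserved tails upgrade it to the norm of $X$.

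\subsection{The difference of the vector fields}
The following estimate is where the endpoint enters: the powers of $\kappa$ in the terms $B$ and $C$ cancel exactly.

\begin{lemma}\label{lem:difference}
For smooth $U\in\BB$ and $\kappa\ge2$,
\[
\bigl\|D\GG(U)[\VV(U)-Y_\kappa(U)]\bigr\|_{H^{-2}}\lesssim\|U\|_{X_\kappa}+\kappa^{-2}.
\]
\end{lemma}
\begin{proof}
We estimate the coefficients in Lemma~\ref{lem:evolution} and insert the bounds into \eqref{evol}.

By \eqref{ABC} and Lemma~\ref{lem:paired},
\[
\|A_1\|_2+\|B_1\|_1+\|C_1-(1-\partial^2)^{-1}u\|_2\lesssim\|U\|_X^2.
\]
Apply this to $U^{1/\kappa}$, whose squared norm is $\kappa^{-1}\varepsilon^2$ with $\varepsilon=\|U\|_{X_\kappa}\le\delta$. By \eqref{pqscale}, the functions $A_\kappa,B_\kappa,C_\kappa$ are obtained from $A_1,B_1,C_1$ for $U^{1/\kappa}$ by evaluating at $\kappa x$ and multiplying by $\kappa^{-1}$, $1$ and $\kappa^{-1/2}$. Hence
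\[
\kappa^{5/2}\|A_\kappa\|_2+\kappa^2\|B_\kappa\|_1+\kappa^2\|C_\kappa-(\kappa^2-\partial^2)^{-1}u\|_2\lesssim\varepsilon^2.
\]
For $k=1$ we have $\rho=\kappa^2+1+O(\kappa^{-2})$. Thus
\[
\Bigl|\frac{\rho}{\kappa^2+\xi^2}-1\Bigr|\lesssim\frac{1+\xi^2}{\kappa^2+\xi^2}
\le\Bigl(\frac{1+\xi^2}{\kappa^2+\xi^2}\Bigr)^{1/4},
\]
and $\|\rho(\kappa^2-\partial^2)^{-1}u-u\|_{H^{-1/2}}\lesssim\varepsilon$. The coefficients for $Y_\kappa$ therefore satisfy
\begin{equation}\label{coeff}
\|A\|_2+\|B\|_1+\|C-u\|_{H^{-1/2}}+|\omega-1|\lesssim\varepsilon+\kappa^{-2}.
\end{equation}

The formulas \eqref{evol} are real-linear in $(A,B,C,\omega)$. At $k=1$, the functions $p_\pm$ are bounded in $L^2$, the functions $q_\pm$ and $h-2$ in $H^{1/2}$, and the functions $r$ and $g-2$ in $H^1$. By Lemma~\ref{lem:products}, the values of $\mu_\pm$, $\dot g$ and $\dot r$ for the two fields differ in $H^{-1}$ by at most a constant times the left side of \eqref{coeff}. The components $\dot p_\pm=\mu_\pm'$ cost one more derivative.
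\end{proof}

\subsection{Recovery and the endpoint limit}
Identity \eqref{recover} inverts the coordinates on equicontinuous sets.

\begin{lemma}\label{lem:inverse}
Let $U_j,\tilde U_j$ be smooth elements of an equicontinuous subset of $\BB$. If $\GG(U_j)-\GG(\tilde U_j)\to0$ in $H^{-2}$, then $U_j-\tilde U_j\to0$ in $X$.
\end{lemma}
\begin{proof}
By (E1) and (E2), the differences of the coordinates tend to zero in $L^2\times L^2\times H^1\times H^1$. Since $|g|\ge1$, formula \eqref{recover} shows that the differences of $q_+$ tend to zero in $L^2$. By (E1) and (E2) again, they do so in $H^{1/2}$. Finally,
\[
\bar u=-i\bigl(q_+'+(1+p_+)q_+\bigr),\qquad n=p_+'+2p_++p_+^2+uq_+,
\]
and Lemma~\ref{lem:products} gives the conclusion.
\end{proof}

We can now run the limiting argument of \cite{KV}.

\begin{lemma}\label{lem:limit}
If $U_j\in\DD$ is Cauchy in $X$, then $\Phi^\cdot U_j$ is Cauchy in $C([-T,T];X)$ for every $T>0$.
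\end{lemma}
\begin{proof}
We show that $\Psi_\kappa$ approximates $\Phi$ uniformly along the sequence, and then use continuity at fixed $\kappa$.

By (E3), $\varepsilon_k=\sup_j\|U_j\|_{X_k}$ tends to zero as $k\to\infty$. By \eqref{tail}, the set of all $\Psi_\kappa^\theta\Phi^tU_j$ is equicontinuous. Proposition~\ref{prop:commute} shows that the curve $\theta\mapsto\Psi_\kappa^{t-\theta}\Phi^\theta U_j$ has velocity $\VV-Y_\kappa$. Integrating Lemma~\ref{lem:difference} along it gives
\[
\|\GG(\Phi^tU_j)-\GG(\Psi_\kappa^tU_j)\|_{H^{-2}}\lesssim|t|(\varepsilon_\kappa+\kappa^{-2}).
\]
By Lemma~\ref{lem:inverse},
\[
e_\kappa:=\sup_j\sup_{|t|\le T}\|\Phi^tU_j-\Psi_\kappa^tU_j\|_X\longrightarrow0\qquad(\kappa\to\infty).
\]
Lemma~\ref{lem:aux} now gives
\[
\sup_{|t|\le T}\|\Phi^tU_i-\Phi^tU_j\|_X\le2e_\kappa+e^{L_\kappa T}\|U_i-U_j\|_X.
\]
Let $i,j\to\infty$, and then $\kappa\to\infty$.
\end{proof}

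\subsection{Higher regularity and the nonlinear source}
To obtain convergence in the other spaces of Theorem~\ref{thm:main}, it suffices to propagate their frequency tails.

\begin{lemma}\label{lem:higher}
Let $-1\le l<0$ and $\frac12\le s-l\le2$. If $U_j\in\DD$ is Cauchy in $X^{s,l}$, then $\Phi^\cdot U_j$ is Cauchy in $C([-T,T];X^{s,l})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:limit} and (E2), we need only prove that $\{\Phi^tU_j:\ j\ge1,\ |t|\le T\}$ is equicontinuous in $X^{s,l}$. We omit the index $j$ and use
\begin{equation}\label{weights}
\int_R^\infty\frac{k^{2\sigma+1}}{k^2+\xi^2}\,dk\sim_\sigma(R^2+\xi^2)^\sigma,\qquad-1<\sigma<0.
\end{equation}

\smallskip\noindent\emph{The short wave for $s<1$.} By \eqref{MJ} and the conservation laws, $J_0(k)$ and $J_1(k)$ stay comparable to their initial values. For $s<0$, \eqref{weights} gives $\|u(t)\|_{s,R}\lesssim\|u(0)\|_{s,R}$, and (E3) applies. For $0\le s<1$, the quantity
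\[
\int\langle\xi\rangle^2(R^2+\xi^2)^{s-1}|\widehat u|^2\,d\xi=\|\langle\partial\rangle u\|_{s-1,R}^2
\]
stays comparable to its initial value. Indeed, it equals $J_1(R)$ for $s=0$, and for $s>0$ we use \eqref{weights} with $\sigma=s-1$. Then (E3) applies to $\langle\partial\rangle u$.

\smallskip\noindent\emph{The long wave.} The case $l=-1$ is contained in \eqref{tail}. For $l>-1$, conservation of $\Pi_k$, \eqref{PiJ} and \eqref{weights} give
\[
\|n(t)\|_{l,R}\lesssim\|n(0)\|_{l,R}+\|\langle\partial\rangle^{1/2}u(0)\|_{l,R}+\|\langle\partial\rangle^{1/2}u(t)\|_{l,R}.
\]
By the first step, applied with the exponent $l+\frac12\le s$, the functions $u(t)$ are equicontinuous in $H^{l+1/2}$. Hence the functions $n(t)$ are equicontinuous in $H^l$.

\smallskip\noindent\emph{The short wave for $1\le s\le l+2$.} Since $\|n\|_{H^{-1}}<\delta$, the form $\int(|f'|^2+(n+1)|f|^2)\,dx$ is comparable to $\|f\|_{H^1}^2$. By \eqref{classical}, $u$ is bounded in $H^1$. Thus $n_t$ and $n_tu$ are bounded in $L^2$.

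If $if_t=Hf$, the time derivative of the same form is $\int n_t|f|^2\,dx$. The unitary propagator of this linear equation is therefore bounded on $H^1$ for times in $[-T,T]$, uniformly in $j$. By duality and interpolation it is bounded on $H^{s-2}$, where $-1\le s-2<0$.

The data $F(0)$ in \eqref{F} converge in $H^{s-2}$, by \eqref{P1}. Split them at a large frequency. Duhamel's formula then writes $F(t)$ as a term that is uniformly small in $H^{s-2}$ plus a term that is uniformly bounded in $L^2$. Splitting $n$ in frequency and using \eqref{P1} gives such a decomposition for $nu$ as well, because $s-2\le l$. Hence $u''=nu-iF$ is equicontinuous in $H^{s-2}$.
\end{proof}

On the line, the local form of the conservation law for $\Pi_k$ gains half a derivative for $u$.

\begin{lemma}\label{lem:smoothing}
On the line, in the setting of Lemma~\ref{lem:limit}, the short waves $u_j$ converge in $L^2_{\rm loc}(\R^2)$.
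\end{lemma}
\begin{proof}
We bound the localized norms and then show that they converge to the norm of the limit.

Fix a real $\zeta\in C_c^\infty(\R)$ and a bounded $\chi$ with $\chi'=\zeta^2$. Spacetime integrals are over $[-T,T]\times\R$, and constants may depend on $\zeta$ and $T$. Let $(p,q)=(p_+,q_+)$ at the parameter $k$, and let $e$ be the density \eqref{density}. Since $p_t=-i(u_jq)'$,
\[
e_t=\bigl(2|u_j|^2-(\partial+2k)\Im(u_jq)\bigr)'.
\]
By \eqref{pq} and \eqref{tail}, $|\int\chi e\,dx|\lesssim\varepsilon_k^2$ and $\|u_jq\|_{H^{-1}}\lesssim\varepsilon_k$. Integration against $\chi$ yields
\[
\Bigl|\iint\zeta^2\bigl(|u_j|^2-k\Im(u_jq)\bigr)\Bigr|\lesssim\varepsilon_k.
\]
For $k=1$ this bounds $\zeta u_j$ in $L^2_{t,x}$. The limit $u$ thus lies in $L^2_{\rm loc}$, and $\zeta u_j\rightharpoonup\zeta u$.

Let $K_k=k(\partial+k)^{-1}$, which is convolution with $ke^{-kx}\mathbf 1_{x>0}$. Then $kq=iK_k\bar u_j-K_k(pq)$, and \eqref{pq} gives $\|K_k(pq)\|_2\lesssim k^{1/2}\|p\|_2\|q\|_2\lesssim\varepsilon_k^2$. Hence
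\[
\Bigl|\iint\zeta^2|u_j|^2-\Re\iint\zeta^2u_jK_k\bar u_j\Bigr|\lesssim\varepsilon_k.
\]
For fixed $k$, the second integral converges as $j\to\infty$, since $u_j\to u$ in $C_tH^{-1/2}$. As $k\to\infty$, we have $\zeta K_k\bar u\to\zeta\bar u$ in $L^2_{t,x}$. Indeed, $u$ is square integrable near the support of $\zeta$, and away from the origin the kernel tends to zero in $H^1$. It follows that $\|\zeta u_j\|_{L^2_{t,x}}\to\|\zeta u\|_{L^2_{t,x}}$, so the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat \eqref{YO0}. Let smooth data $U_{0,j}$ converge to $U_0$ in $X^{s,l}\subset X$, and put $k=1+4\delta_1^{-2}\|U_0\|_X^2$. By \eqref{scaling}, the rescaled data $U_{0,j}^{1/k}$ belong to $\DD$ for large $j$. Lemma~\ref{lem:higher}, followed by the inverse scaling, shows that $\Phi^\cdot U_{0,j}$ converges in $C([-T,T];X^{s,l})$ for every $T$.

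Since this holds for every approximating sequence, the limit depends only on $U_0$, and a diagonal argument shows that it is continuous in $U_0$. Joint continuity follows, and the group law passes to the limit. This proves part (1).

Undoing the scaling in \eqref{tail} gives
\[
\|\Phi^tU_0\|_X\le k\|\Phi^tU_0\|_{X_k}\lesssim k\|U_0\|_{X_k}\le k\|U_0\|_X,
\]
which is part (2). The linear terms of \eqref{YO} converge in distributions, and so the nonlinear terms do too. Lemma~\ref{lem:smoothing} gives the remaining assertion of part (3).
\end{proof}

\section{Ill-posedness}\label{sec:ill}
We prove Theorem~\ref{thm:ill} for the equivalent equation \eqref{YO0}. The circle now has length $2\pi$, and the frequencies of $u$ lie in $\Z-c/2$.

\subsection{Oscillating long waves}
In the first two cases the short-wave datum is fixed and the long wave oscillates. For $l<-1$ the oscillations leave behind an effective potential. A related effect underlies Molinet's results for KdV \cite{Mo}.

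\begin{proof}[Proof of Theorem~\ref{thm:ill}, parts (1) and (2)]
Fix $u_0\in H^\infty$ and a real smooth $\chi$ with $\chi u_0\ne0$. We take $\chi$ compactly supported on the line and $\chi=1$ on the circle. Let $(u_j,n_j)$ be the solution with data $(u_0,n_{0,j})$, where $n_{0,j}$ is smooth and bounded in $H^{-1}$. By Theorem~\ref{thm:main}, $n_j$ is bounded in $H^{-1}$. Since
\[
\Bigl|\int n|u|^2\,dx\Bigr|\lesssim\|n\|_{H^{-1}}\|u\|_2^{1/2}\|u\|_{H^1}^{3/2},
\]
the conservation laws \eqref{classical} and the equation give
\begin{equation}\label{bounds}
\sup_{j,t}\bigl(\|u_j\|_{H^1}+\|\partial_tu_j\|_{H^{-1}}+\|\partial_tn_j\|_2\bigr)<\infty.
\end{equation}
Let $(u,n)$ be the solution with data $(u_0,0)$.

\smallskip\noindent\emph{Part (1).} Put $w_j=j^{-1}\chi\sin(jx)$ and $n_{0,j}=w_j''$. This sequence is bounded in $H^{-1}$ and tends to zero in $H^l$ for $l<-1$. Suppose that $u_j\to u$ in $C([0,T];H^s)$. By \eqref{bounds}, $u_j\to u$ in $C_t(L^2\cap L^\infty)$, and $m_j=n_j-n_{0,j}=2\int_0^t(|u_j|^2)'$ converges to $n$ weakly in $L^2_{t,x}$.

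Let $f$ be a test function supported in $0<t<T$, with the multiplier of $\bar u$ on the circle. Testing the Schr\"odinger equation against $(1+w_j)f$ gives
\[
\iint u_j\bigl[(1+w_j)(-if_t+f''-m_jf)+2w_j'f'-w_jw_j''f\bigr]=0.
\]
Here $w_j\to0$ uniformly, while $w_j'\rightharpoonup0$ and $-w_jw_j''\rightharpoonup\frac12\chi^2$ weak-$*$ in $L^\infty$. Passing to the limit and using the equation for $u$, we get $\iint\chi^2uf=0$ for all $f$. This contradicts $\chi u_0\ne0$.

\smallskip\noindent\emph{Part (2).} Put $\eta_j=j^{-l}/\log j$ and $n_{0,j}=\eta_j\chi\cos(jx)$. Then $n_{0,j}\to0$ in $H^l\subset H^{-1}$, and $\eta_j\to\infty$. Let $f_j=\chi u_0e^{ijx}$ and
\[
z_j(t)=\int u_j\,\overline{e^{it\partial^2}f_j}\,dx.
\]
Uniformly for $0\le t\le j^{-2}$, \eqref{bounds} gives $u_j=u_0+o(1)$ in $L^\infty$ and $n_j=n_{0,j}+o(1)$ in $L^2$. Also $e^{it\partial^2}f_j=e^{-ij^2t}f_j+o(1)$ in $L^2$. Hence
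\[
i\frac{dz_j}{dt}=\int n_ju_j\,\overline{e^{it\partial^2}f_j}\,dx
=\eta_j\bigl(\tfrac12e^{ij^2t}\|\chi u_0\|_2^2+o(1)\bigr).
\]
Since $z_j(0)$ decays faster than any power of $j$, we obtain $|z_j(j^{-2})|\gtrsim\eta_jj^{-2}$. As $\|f_j\|_{H^{-s}}\lesssim j^{-s}$,
\[
\|u_j(j^{-2})\|_{H^s}\gtrsim j^{s-l-2}/\log j\longrightarrow\infty.\qedhere
\]
\end{proof}

\subsection{Resonant backscattering}
Short waves at frequencies $N$ and $-N$ drive the long wave at frequency $2N$. Holmer \cite{Ho} used this interaction for the Zakharov system. The classical conservation laws allow us to follow it without any local theory.

On the line, fix a real $f\ne0$ with $\widehat f\in C_c^\infty((-1,1))$, and put $N_1=N$. On the circle, put $f=1$ and choose $N,-N_1\in\Z-c/2$ with $|N-N_1|\le1$. If $c\in\Z$, we take $N_1=N$. For $0<\alpha\le1$, consider the data
\begin{equation}\label{data}
u_0=\alpha N^{1/2}f(x)\bigl(e^{iNx}+e^{-iN_1x}\bigr),\qquad n_0=0.
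\end{equation}
Put $\vartheta=\alpha$ on the circle when $c\in\Z$, and $\vartheta=1$ in all other cases.

\begin{lemma}\label{lem:resonance}
There is $\tau_0>0$ such that, for large $N$ and uniformly in $\alpha$, the solution with data \eqref{data} satisfies
\[
\|\mathbf 1_{N\le|\xi|\le3N}\,\widehat n(t)\|_2\gtrsim\alpha^2N^2t\qquad\text{for }0\le t\le\frac{\tau_0}{\vartheta N}.
\]
\end{lemma}
\begin{proof}
We show that $|u|^2$ changes little on this interval and then integrate the equation for $n$.

We have $\|u\|_2\sim\alpha N^{1/2}$. With $y=\|u(t)\|_{H^1}/(\alpha N^{3/2})$, the laws \eqref{classical} give
\[
\|n\|_2^2\lesssim\alpha^2N^2(1+y),\qquad y^2\lesssim1+\alpha N^{-1/2}(1+y).
\]
Thus $\|n(t)\|_2\lesssim\alpha N$. The function $z(t)=e^{iN^2t}\int u\bar u_0\,dx$ satisfies
\[
\Bigl|\frac{dz}{dt}\Bigr|\le\|u\|_2\bigl(\|(\partial^2+N^2)u_0\|_2+\|n\|_2\|u_0\|_\infty\bigr)\lesssim\vartheta\alpha^2N^2.
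\]
Here we used that $(\partial^2+N^2)u_0=0$ on the circle when $c\in\Z$. By conservation of mass, $\|e^{iN^2t}u-u_0\|_2^2=2\Re(z(0)-z(t))$. Therefore
\[
\bigl\||u(t)|^2-|u_0|^2\bigr\|_1\lesssim\alpha^2N(\vartheta Nt)^{1/2}.
\]
For $\phi=f^2e^{-i(N+N_1)x}$, it follows that
\[
\frac d{dt}\int n\phi\,dx=-2\int|u|^2\phi'\,dx
=\alpha^2N^2\Bigl(4i\int f^4\,dx+O\bigl(N^{-1}+(\vartheta Nt)^{1/2}\bigr)\Bigr).
\]
Choose $\tau_0$ small and integrate in time. The claim follows because $\phi$ is bounded in $L^2$ and has Fourier support in $N\le|\xi|\le3N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ill}, parts (3) and (4)]
In each case we construct data that tend to zero, and times that tend to zero, at which the long wave is not small. Note that $\|u_0\|_{H^s}\sim\alpha N^{s+1/2}$ in \eqref{data}.

For part (3), we may assume $l\ge-1$ by part (1). Take $\alpha=1$ and $t=\tau_0/N$. Then $u_0\to0$ in $H^s$, while $\|n(t)\|_{H^l}\gtrsim N^{l+1}\ge1$.

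For part (4), we may assume $s\ge-\frac12$. On the circle, take $\alpha=N^{-s-1/2}/\log N$ and $t=\tau_0/(\alpha N)$. Then $u_0\to0$ in $H^s$, and $t\to0$ because $s<\frac12$. Lemma~\ref{lem:resonance} gives
\[
\|n(t)\|_{H^l}\gtrsim\alpha N^{l+1}=N^{l-s+1/2}/\log N\longrightarrow\infty.
\]

On the line, let $R\to\infty$ and set
\[
\lambda=R^{-2s-1},\qquad N=R/\lambda,\qquad\alpha=1/\log R.
\]
The rescaled solution $U^\lambda$ in \eqref{scaling} has $\|u^\lambda(0)\|_{H^s}\sim\alpha\lambda N^{1/2}R^s=\alpha\to0$. We apply Lemma~\ref{lem:resonance} at the time $\alpha/N$. The corresponding rescaled time is $t=\alpha R^{2s}$, which tends to zero because $s\le0$. At that time,
\[
\|n^\lambda(t)\|_{H^l}\gtrsim\lambda^{3/2}R^l\alpha^3N=\alpha^3R^{l-s+1/2}\longrightarrow\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACH} J. Angulo, A. J. Corcho, and S. Hakkaev, Well-posedness and stability in the periodic case for the Benney system, \emph{Adv. Differential Equations} 16 (2011).
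\bibitem{BOP1} D. Bekiranov, T. Ogawa, and G. Ponce, On the well-posedness of Benney's interaction equation of short and long waves, \emph{Adv. Differential Equations} 1 (1996).
\bibitem{BOP2} D. Bekiranov, T. Ogawa, and G. Ponce, Interaction equations for short and long dispersive waves, \emph{J. Funct. Anal.} 158 (1998).
\bibitem{Be} D. J. Benney, A general theory for interactions between short and long waves, \emph{Stud. Appl. Math.} 56 (1977).
\bibitem{BK} T. Buckmaster and H. Koch, The Korteweg--de Vries equation at $H^{-1}$ regularity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015).
\bibitem{CS} M. Chen and M. Shan, Endpoint well-posedness for the Boussinesq equation, arXiv:2610.34793.
\bibitem{CHT} J. Colliander, J. Holmer, and N. Tzirakis, Low regularity global well-posedness for the Zakharov and Klein--Gordon--Schr\"odinger systems, \emph{Trans. Amer. Math. Soc.} 360 (2008).
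\bibitem{Co} A. J. Corcho, Ill-posedness for the Benney system, \emph{Discrete Contin. Dyn. Syst.} 15 (2006).
\bibitem{DR} V. D. Djordjevic and L. G. Redekopp, On two-dimensional packets of capillary-gravity waves, \emph{J. Fluid Mech.} 79 (1977).
\bibitem{GTV} J. Ginibre, Y. Tsutsumi, and G. Velo, On the Cauchy problem for the Zakharov system, \emph{J. Funct. Anal.} 151 (1997).
\bibitem{HG} B. Harrop-Griffiths, On the long wave limit of the good Boussinesq equation, arXiv:2610.24831.
\bibitem{HKV} B. Harrop-Griffiths, R. Killip, and M. Vi\c san, Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$, \emph{Forum Math. Pi} 12 (2024).
\bibitem{Ho} J. Holmer, Local ill-posedness of the 1D Zakharov system, \emph{Electron. J. Differential Equations} (2007).
\bibitem{KaT} T. Kappeler and P. Topalov, Global wellposedness of KdV in $H^{-1}(\T,\R)$, \emph{Duke Math. J.} 135 (2006).
\bibitem{KLV} R. Killip, T. Laurens, and M. Vi\c san, Sharp well-posedness for the Benjamin--Ono equation, \emph{Invent. Math.} 236 (2024).
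\bibitem{KV} R. Killip and M. Vi\c san, KdV is well-posed in $H^{-1}$, \emph{Ann. of Math.} 190 (2019).
\bibitem{KVZ} R. Killip, M. Vi\c san, and X. Zhang, Low regularity conservation laws for integrable PDE, \emph{Geom. Funct. Anal.} 28 (2018).
\bibitem{KKL} F. Klaus, H. Koch, and B. Liu, Well-posedness for the KdV hierarchy, arXiv preprint (2023).
\bibitem{KT} H. Koch and D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, \emph{Duke Math. J.} 167 (2018).
\bibitem{Ma} Y.-C. Ma, The complete solution of the long-wave--short-wave resonance equations, \emph{Stud. Appl. Math.} 59 (1978).
\bibitem{Mo} L. Molinet, Sharp ill-posedness results for the KdV and mKdV equations on the torus, \emph{Adv. Math.} 230 (2012).
\bibitem{Oe} W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I. Constrained KP flows, \emph{Physica A} 195 (1993).
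\bibitem{OT} T. Ozawa and Y. Tsutsumi, Existence and smoothing effect of solutions for the Zakharov equations, \emph{Publ. Res. Inst. Math. Sci.} 28 (1992).
\bibitem{Ta} H. Takaoka, Well-posedness for the Zakharov system with the periodic boundary condition, \emph{Differential Integral Equations} 12 (1999).
\bibitem{TH} M. Tsutsumi and S. Hatano, Well-posedness of the Cauchy problem for the long wave--short wave resonance equations, \emph{Nonlinear Anal.} 22 (1994).
\bibitem{YO} N. Yajima and M. Oikawa, Formation and interaction of sonic-Langmuir solitons: inverse scattering method, \emph{Progr. Theoret. Phys.} 56 (1976).
\end{thebibliography}

\end{document}
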